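\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\msp}{\mathit{ss}}
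\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Continuous Hamiltonians in the coherent-constructible correspondence]{Continuous contact Hamiltonians in the coherent-constructible correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose and Williams realized the mirror of tensoring with a toric line bundle by mollifying its support function, quantizing the resulting contact flows, and taking nearby cycles. We show that the mollification can be replaced by any uniformly convergent family of smooth Hamiltonians, depending on position and time and with no bound on derivatives. The limit need only agree with the support function along a moving skeleton and satisfy Osgood's condition along a Reeb flow. No weaker modulus of continuity suffices. The result covers toric stacks, and nearby cycles commute with the action on every sheaf. It rests on a theorem about an arbitrary continuous Hamiltonian on the cosphere bundle of a closed manifold: its limiting action on sheaves is independent of the smoothing exactly when a Hamilton-Jacobi equation for sheaves has unique solutions, and the action is then invertible.
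\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry for an $n$-dimensional toric variety $X_\Sigma$ can be phrased in terms of sheaves on the compact torus $T^n = M_\bR/M$, where $M$ is the character lattice. In this form it is called the coherent-constructible correspondence, or CCC \cite{Bon06,FLTZ11,Tre10,Kuw20}. It consists of inverse equivalences
\[ A: \IndCoh(X_\Sigma) \rightleftarrows \Sh_{\Lambda_\Sigma}(T^n) :B, \]
where $\Lambda_\Sigma \subset T^*T^n$ is a conic Lagrangian determined by the fan. Tensoring with a line bundle $\cO(D)$ becomes convolution with $p_!\cP(D)$, where $p: M_\bR \to T^n$ is the projection and $\cP(D)$ is the twisted polytope sheaf of $D$ \cite{FLTZ11,Zho19}.

Geometrically, this functor ought to be the time-one flow of the support function $\varphi_D$, or in our sign conventions of the function $H_D(x,\xi) = -\varphi_D(-\xi)$ on $T^*T^n$. Since $H_D$ is only piecewise linear, it has to be smoothed first. Hanlon \cite{Han19} and Hanlon-Hicks \cite{HH22} did this in Fukaya categories for smooth projective $X_\Sigma$. Bose and Williams \cite[Thm.~1.1]{BW25} did it in sheaf theory for every fan. They mollify $\varphi_D$ at scale $\ep$, quantize the flows by the kernels of Guillermou-Kashiwara-Schapira (GKS) \cite{GKS12}, and prove that the nearby cycles kernel at $\ep = 0$ acts as the mirror of $\cO(D)$.

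Their proof depends on the form of the approximation. It uses translation invariance, as well as estimates on the derivatives of the mollified functions. It therefore leaves open whether the limit belongs to $H_D$ or to the mollification. This is not a formality, because uniform convergence of contact Hamiltonians controls neither their flows nor their conformal factors. We will see that the limit can depend on the approximation even when the limiting Hamiltonian is H\"older of every exponent less than one. The purpose of this paper is to determine when it does not, and to strengthen the theorem of \cite{BW25} accordingly.

Let $Q$ be a closed manifold and $J \supset [0,1]$ an open interval. By a \emph{Hamiltonian} we mean a continuous function $H: T^*Q \times J \to \bR$ which is positively homogeneous of degree one in the fibers. A \emph{smoothing} of $H$ is any smooth family $H_\ep$, $\ep \in I = (0,1)$, of smooth Hamiltonians converging to $H$ locally uniformly as $\ep \to 0$. It has a GKS kernel $K \in \Sh(Q \times Q \times I \times J)$. We write $K_t$ for the restriction of $K$ to time $t$, and $\psi$ for nearby cycles at $\ep = 0$. We call $H$ \emph{Osgood} if, along the Reeb flow of some contact form on $S^*Q$, it has a modulus of continuity $\mu$ with
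\[ \int_0^1 \frac{du}{\mu(u)} = \infty. \]
Only continuity is required in the remaining directions. Lipschitz and log-Lipschitz Hamiltonians are Osgood. So is every Hamiltonian on $T^*T^n$ which depends on $\xi$ alone, since it is constant along the flat geodesic flow.

Write $m_\sigma$ for a slope of $\varphi_D$ on the cone $\sigma$. Translating the piece of $\Lambda_\Sigma$ indexed by $\sigma$ by $tm_\sigma$ gives a moving skeleton $\Lambda_{tD}$, which equals $\Lambda_\Sigma$ at $t = 0$ and $t = 1$. Our main result is the following.

\begin{Theorem}\label{thm:intro}
Let $D$ be a torus-invariant Cartier divisor on a toric variety, or on a toric stack in the sense of \cite{Kuw20}. Let $H$ be an Osgood Hamiltonian on $T^*T^n$ such that $H_t = H_D$ on $\Lambda_{tD}$ for all $t \in J$, and let $K$ be the GKS kernel of any smoothing of $H$. Then for all $\cF \in \Sh_{\Lambda_\Sigma}(T^n)$ there are natural isomorphisms
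\[ \psi(K_1) \circ \cF \;\cong\; \psi(K_1 \circ \cF) \;\cong\; (p_!\cP(D)) * \cF \;\cong\; A(\cO(D) \otimes B(\cF)). \]
If $\Sigma$ is complete and $H = H_D$, the first two isomorphisms hold for all $\cF \in \Sh(T^n)$, with coefficients in any commutative ring.
\end{Theorem}

The theorem of \cite{BW25} is the case of a toric variety and of the mollifications of $H_D$, or of an extension of $H_D$ when the fan is not complete. Even for that smoothing, Theorem \ref{thm:intro} confirms expectations recorded in \cite[Rem.~4.20, Rem.~4.23]{BW25}. The first isomorphism was known only for cohomologically constructible sheaves on $T^n$, and stacks were not treated.

Both hypotheses on $H$ are sharp, in the following senses. Agreement with $H_D$ on $\Lambda_{tD}$ is necessary for the conclusion to hold as a family in $t$ (Theorem \ref{thm:main}). For every concave modulus which fails Osgood's condition, and every complete fan of positive dimension, the conclusion is false for some $H$ with that modulus (Proposition \ref{prop:sharp}).

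Most of the proof has nothing to do with toric geometry. Let $\Sol(H)$ be the category of sheaves on $Q \times J$ with singular support in the Hamilton-Jacobi hypersurface $\{\tau + H = 0\}$, where $\tau$ is dual to $t$. Its definition uses no derivative of $H$. Write $K^s$ for the GKS kernel of a smoothing when the flows start at time $s$.

\begin{Theorem}\label{thm:introgeneral}
For a Hamiltonian $H$ on $T^*Q$ the following are equivalent.
\begin{enumerate}
\item For all $s \in J$ and $\cF \in \Sh(Q)$, the isomorphism class of $\psi(K^s \circ \cF) \in \Sh(Q \times J)$ is independent of the smoothing.
\item An object of $\Sol(H)$ which vanishes at one time is zero.
\item Restriction to any time is an equivalence $\Sol(H) \cong \Sh(Q)$.
\end{enumerate}
When they hold, $\psi(K_t)$ is independent of the smoothing and acts by an equivalence, and $\psi(K_t) \circ \cF \cong \psi(K_t \circ \cF)$ for all $\cF$. They hold if $H$ is Osgood. They also hold if $H$ is independent of time and Osgood near its zero set in $S^*Q$.
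\end{Theorem}

Thus a generic continuous Hamiltonian has a canonical invertible quantization (Remark~\ref{rem:generic}). So does every time-independent one without zeros on $S^*Q$, for instance the norm of a Riemannian metric which is merely continuous.

Limits of GKS kernels have been studied from other points of view. Asano-Ike \cite{AI24} and Guillermou-Viterbo \cite{GV24} proved that interleaving distances on sheaves are complete, and \cite{AI24} uses this to quantize Hamiltonian homeomorphisms. Asano-Ike-Kuo-Li \cite{AIKL25} quantize contact homeomorphisms of cosphere bundles, and bound the interleaving distance by the Hofer-Shelukhin norm. Such bounds are well suited to smoothings which depend on $\xi$ alone. In general, however, using them to compare two flows costs a conformal factor. In our setting these factors may be unbounded, and the flows need not converge. Guillermou-Viterbo-Zhang \cite[Sec.~6]{GVZ26} attach kernels to continuous homogeneous functions as colimits over smooth functions lying below them, in the spirit of the wrappings of \cite{Kuo23}. Proposition \ref{prop:adjoint} is a version of that construction. Our concern is when all other approximations give the same answer. For metric spaces there are also the thickening kernels of Petit-Schapira \cite{PS23}.

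The strategy is modeled on uniqueness proofs for differential equations. We compare a solution with strict sub- and supersolutions, as for viscosity solutions \cite{CL83}, and we produce these using Osgood's criterion \cite{Osg98}. On the toric side, deformations of $\cP(D)$ through real divisors appear in \cite{Zho19}, and the Picard group acts by the monodromy of a family of skeleta in \cite{She22}.

Section \ref{sec:gen} states the results we quote. Section \ref{sec:cont} proves a comparison principle (Proposition \ref{prop:comparison}) and derives Theorem \ref{thm:introgeneral} from it, as Theorems \ref{thm:criterion} and \ref{thm:osgood}. Section \ref{sec:main} shows that twisted polytope sheaves solve the Hamilton-Jacobi equation, deduces Theorem \ref{thm:intro}, and gives the counterexamples.

\section{Generalities}\label{sec:gen}

\subsection{Sheaves and singular support}
Fix a nonzero commutative ring $\bk$. For a smooth manifold $X$, let $\Sh(X)$ be the unbounded derived $\infty$-category of sheaves of $\bk$-modules. All functors are derived, and $\Hom$ is the complex of morphisms. For $Z \subseteq X$ locally closed we put $\cF_Z = \cF \otimes \bk_Z$. The singular support of $\cF$ is $\msp(\cF) \subseteq T^*X$, and $\Sh_\Lambda(X)$ consists of the sheaves with $\msp(\cF) \subseteq \Lambda$. For $Z$ open and convex, $\msp(\bk_Z)$ consists of outward conormals. For $Z$ closed and convex it consists of inward conormals.

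Let $I = (0,1)$ and $\widetilde{I} = (-1,1)$. With $j: X \times I \to X \times \widetilde{I}$ and $i: X \times \{0\} \to X \times \widetilde{I}$ the inclusions, the nearby cycles functor is $\psi = i^*j_*$. It sends the pullback of $\cF \in \Sh(X)$ to $\cF$.

We use the following estimates. They are stated in \cite{KS94} for bounded complexes, and they extend to unbounded ones by \cite{RS18}; see also \cite[Part 1]{Gui23} and \cite{Kuo23}.
\begin{enumerate}
\item[(S1)] For $\Lambda$ closed and conic, $\Sh_\Lambda(X)$ is closed under shifts, cones, summands and colimits \cite[Prop.~5.1.3]{KS94}, \cite[Prop.~3.4]{GV24}.
\item[(S2)] If $f$ is proper on the support of $\cF$, each covector in $\msp(f_*\cF)$ pulls back, at some point of the fiber, to a covector in $\msp(\cF)$. For a closed embedding the converse also holds. If $f$ is noncharacteristic for $\cG$, each covector in $\msp(f^*\cG)$ is the pullback of one in $\msp(\cG)$, and $f^!\cG \cong f^*\cG \otimes f^!\bk$ \cite[Prop.~5.4.4, Prop.~5.4.13]{KS94}.
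\item[(S3)] In local coordinates, if $(x,\xi) \in \msp(\cF \otimes \cG)$ then there are $(x_l,\xi_l) \in \msp(\cF)$ and $(x_l',\xi_l') \in \msp(\cG)$ with $x_l, x_l' \to x$ and $\xi_l' + \xi_l \to \xi$. The same holds for $\cHom(\cF,\cG)$ with $\xi_l' - \xi_l \to \xi$. If $\msp(\cF) \cap -\msp(\cG)$ lies in the zero section, then $\msp(\cF \otimes \cG) \subseteq \msp(\cF) + \msp(\cG)$ \cite[Cor.~6.4.5, Prop.~5.4.14]{KS94}.
\item[(S4)] For $\cF \in \Sh(X \times I)$, the image of $\msp(j_*\cF)$ in $T^*X \times \widetilde{I}$ lies in the closure of the image of $\msp(\cF)$ \cite[Thm.~6.3.1]{KS94}.
\item[(S5)] Let $J$ be an open interval and $s \in J$. If $\cF \in \Sh(J)$ vanishes for $t < s$ and $\msp(\cF) \subseteq \{\tau \leq 0\}$, then $\Gamma(J,\cF) = 0$ \cite[Prop.~5.4.17]{KS94}.
\end{enumerate}

\subsection{Hamiltonians and GKS kernels}\label{sec:ham}
Let $Q$ be a closed manifold, $J$ an open interval, and $Y$ an auxiliary manifold, which is a point unless we say otherwise. We write covectors on these as $z = (x,\xi)$, $(t,\tau)$ and $(y,\eta)$. A Hamiltonian with parameters in $Y$ is a continuous function on $T^*Q \times Y \times J$ which is positively homogeneous of degree one in $\xi$. Smoothness and strict inequalities always refer to the locus $\xi \neq 0$.

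A smoothing of $H$ is thus a smooth Hamiltonian with parameters in $I$ which extends continuously by $H$ at $\ep = 0$. Every $H$ has smoothings with $H_\ep^- < H < H_\ep^+$. To find them, approximate $H \pm \ep$ on $S^*Q \times I \times J$ by smooth functions to within $\ep/2$.

Suppose $H$ is smooth and without parameters. Let $\Phi_t$ be its flow starting at time $s$, with the convention $\dot{x} = \partial H/\partial \xi$. By \cite[Thm.~3.7]{GKS12} there is a kernel $K^s(H) \in \Sh(Q \times Q \times J)$ which restricts to $\bk_\Delta$ at time $s$, and whose singular support off the zero section is
\[ \{(\Phi_t(w), -w, t, -H_t(\Phi_t(w))) \,|\, w \neq 0,\ t \in J\}. \]
By \cite[Rem.~3.9]{GKS12} a smoothing likewise has a kernel $K^s \in \Sh(Q \times Q \times I \times J)$. It restricts to $\bk_{\Delta \times I}$ at time $s$, and its singular support has the same description once the component dual to $\ep$ is forgotten. We put $K = K^0$.

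For $\cF \in \Sh(Q \times Y)$, the sheaf $K^s(H) \circ \cF$ on $Q \times Y \times J$ is obtained by placing $\cF$ on the second copy of $Q$, tensoring with the kernel, and pushing forward along that copy. By (S2) and (S3), each point $(z,y,\eta,t,\tau)$ of its singular support satisfies
\begin{equation}\label{eq:gks}
\tau = -H_t(z) \quad\text{and}\quad (w,y,\eta) \in \msp(\cF),
\end{equation}
where $w = \Phi_t^{-1}(z)$ if $z$ is nonzero, and $w$ is some zero covector otherwise.

A \emph{modulus} is a continuous nondecreasing function $\mu: [0,\infty) \to [0,\infty)$ which vanishes exactly at $0$. It is \emph{Osgood} if $\int_0^1 du/\mu(u) = \infty$. Choose a smooth time-independent Hamiltonian $h > 0$ and identify $S^*Q$ with $\{h = 1\}$. The flow $R_u$ of $h$ preserves this hypersurface, on which it is the Reeb flow. We say $H$ is \emph{Osgood on} $U \subseteq S^*Q$ if, for some such $h$ and some Osgood modulus $\mu$,
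\[ |H_t(R_u z) - H_t(z)| \leq \mu(|u|) \qquad (z \in U,\ t \in J,\ |u| \leq 1). \]
When $U = S^*Q$ we just say that $H$ is Osgood.

\subsection{Toric stacks and the coherent-constructible correspondence}\label{sec:ccc}
Let $N$ be a lattice of rank $n$ with dual $M$, and let $\Sigma$ be a fan in $N_\bR$. The toric stacks of \cite{Kuw20} are given by a map of lattices $\beta: \widehat{N} \to N$ with finite cokernel, together with a fan $\widehat{\Sigma}$ in $\widehat{N}_\bR$ whose cones $\widehat{\sigma}$ are identified by $\beta_\bR$ with the cones $\sigma$ of $\Sigma$. We denote the stack by $X_\Sigma$. Toric varieties are the case where $\beta$ is the identity. Put
\[ M_\sigma = \{m \in M_\bR \,|\, \langle m, \beta(\widehat{N} \cap \mathrm{span}\,\widehat{\sigma}) \rangle \subseteq \bZ\}. \]
For a variety this is $M + \sigma^\perp$. In general $p(M_\sigma)$ is a closed subgroup of $T^n$, and $M_\sigma \subseteq M_\gamma$ when $\gamma$ is a face of $\sigma$.

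An invariant Cartier divisor $D$ has a continuous support function $\varphi_D: |\Sigma| \to \bR$, given on $\sigma$ by some $m_\sigma \in M_\sigma$. In $T^*T^n = T^n \times N_\bR$ we set
\[ \Lambda_{tD} = \bigcup_{\sigma \in \Sigma} p(tm_\sigma + M_\sigma) \times (-\sigma), \qquad H_D(x,\xi) = \langle m_\sigma, \xi \rangle \text{ for } \xi \in -\sigma. \]
At $t = 0$ this is $\Lambda_\Sigma$, which for us includes the zero section. The signs in $H_D = -\varphi_D(-\xi)$ come from the cones $-\sigma$. With them, a mollification $\varphi_\ep$ of $\varphi_D$ moves $(x,-\xi)$ to $(x + t\,d\varphi_\ep(\xi),-\xi)$, which is the flow used in the computations of \cite[Sec.~4]{BW25}.

Let $U_\sigma = \{(x,t) \in M_\bR \times J \,|\, x - tm_\sigma \in \Int(\sigma^\vee)\}$, so that $U_\sigma \subseteq U_\gamma$ for each face $\gamma$ of $\sigma$. Number the maximal cones as $\sigma_a$, and let $\cP_J(D) \in \Sh(M_\bR \times J)$ be the \v{C}ech complex
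\begin{equation}\label{eq:cech}
\bigoplus_a \bk_{U_{\sigma_a}} \to \bigoplus_{a<b} \bk_{U_{\sigma_a \cap \sigma_b}} \to \cdots
\end{equation}
starting in degree $-n$. Its restriction to time $t$ is denoted $\cP(tD)$. If $\Sigma$ is complete, $\cP(0)$ is the skyscraper $\bk_{\{0\}}$ \cite{FLTZ11}.

For $\bk = \bC$, Kuwagaki \cite{Kuw20} constructs the equivalences $A$ and $B$ of the introduction for all these stacks. We need one property of them, the natural isomorphism
\begin{equation}\label{eq:ccc}
A(\cO(D) \otimes B(\cF)) \cong (p_!\cP(D)) * \cF \qquad (\cF \in \Sh_{\Lambda_\Sigma}(T^n)),
\end{equation}
where $*$ is convolution on $T^n$. It holds because $A$ takes the $!$-tensor product to convolution and takes $\cO(D) \otimes \omega_{X_\Sigma}$ to $p_!\cP(D)$; see \cite[Rem.~12.12, Lem.~14.5]{Kuw20} and the account in \cite[Sec.~2.6]{BW25}. For $D = 0$ it says that $(p_!\cP(0)) * \cF \cong \cF$.

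\section{GKS kernels of continuous Hamiltonians}\label{sec:cont}

This section proves Theorem \ref{thm:introgeneral}. Let $H$ be a Hamiltonian, possibly with parameters. We call $\cU \in \Sh(Q \times Y \times J)$ a \emph{subsolution} of $H$ if $\tau + H \leq 0$ on $\msp(\cU)$, a \emph{supersolution} if $\tau + H \geq 0$ there, and a \emph{solution} if both hold. No condition is placed on $\eta$. A subsolution remains one when $H$ is decreased, and a supersolution remains one when $H$ is increased.

We write $\Sol_Y(H)$ for the category of solutions, and $r_s\cU = \cU_s$ for restriction to time $s$. The sheaves $\cU_{\geq s}$, $\cU_{>s}$, and so on are the truncations $\cU_Z$ to the indicated sets of times. For smooth $H$, the sheaf $K^s(H) \circ \cF$ is a solution by (\ref{eq:gks}). The kernel itself is a solution, with the second copy of $Q$ as parameter space.

\begin{Lemma}\label{lem:basic}
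\begin{enumerate}
\item Subsolutions and supersolutions are preserved by tensoring with a sheaf pulled back from $Y$, and by restriction to a closed submanifold of $Y$. If $Y$ is compact and $H$ does not depend on $y$, they are preserved by pushforward along $Y$.
\item If $\cU$ is a solution, then $\cU_{>s}$ and $\cU_{\leq s}$ are subsolutions, while $\cU_{<s}$ and $\cU_{\geq s}$ are supersolutions.
\end{enumerate}
\end{Lemma}
\begin{proof}
The singular support of a sheaf pulled back from $Y$ has $\xi = 0$ and $\tau = 0$. So the first claim follows from (S3) and the continuity of $H$. For restriction, tensor with the constant sheaf on the submanifold and apply the closed embedding case of (S2). Pushforward is also covered by (S2).

The constant sheaves on $\{t > s\}$ and $\{t \leq s\}$ have singular support in $\{\xi = 0,\ \tau \leq 0\}$. Those on $\{t < s\}$ and $\{t \geq s\}$ have singular support in $\{\xi = 0,\ \tau \geq 0\}$. Hence (2) follows from (S3).
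\end{proof}

Everything below rests on the following comparison principle. It extends the continuation maps of positive isotopies (see \cite[Sec.~3]{Kuo23}) to Hamiltonians which have no flow.

\begin{Proposition}\label{prop:comparison}
Let $H < H'$ be Hamiltonians with parameters, and let $s \in J$.
\begin{enumerate}
\item If $\cU$ is a supersolution of $H$, and $\cV$ is a subsolution of $H'$ which vanishes for $t < s$, then $\Hom(\cU,\cV) = 0$.
\item If $\cU$ solves $H$ and $\cV$ solves $H'$, then restriction gives isomorphisms
\[ \Hom(\cU_{\geq s},\cV_{\geq s}) \cong \Hom(\cU_s,\cV_s), \qquad \Hom(\cV_{\leq s},\cU_{\leq s}) \cong \Hom(\cV_s,\cU_s). \]
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) The sheaf $\cU$ is the colimit of its truncations to relatively compact open subsets of $Y$, and these are supersolutions by Lemma \ref{lem:basic}. So we may assume that the projection $q$ to $J$ is proper on the support of $\cU$. The sheaf $q_*\cHom(\cU,\cV)$ vanishes for $t < s$. By (S5) it suffices to show that every $(t,\tau)$ in its singular support has $\tau \leq 0$.

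By (S2) and (S3) there are covectors $a_l \in \msp(\cU)$ and $a_l' \in \msp(\cV)$ whose base points tend to a common point $(x,y,t)$, and whose components satisfy $\xi_l' - \xi_l \to 0$ and $\tau_l' - \tau_l \to \tau$. The hypotheses give
\[ \tau_l' - \tau_l \leq H(a_l) - H'(a_l'). \]
If a subsequence of $\xi_l$ converges to some $\xi$, the right side tends along it to $(H - H')(x,\xi,y,t) \leq 0$. Otherwise $|\xi_l| \to \infty$, and along a subsequence $\xi_l/|\xi_l|$ and $\xi_l'/|\xi_l|$ have a common nonzero limit $\xi$. By homogeneity, the right side divided by $|\xi_l|$ then tends to $(H - H')(x,\xi,y,t) < 0$. In both cases $\tau \leq 0$.

(2) The fiber of the first restriction map is $\Hom(\cU,\cV_{>s})$. This vanishes by (1) and Lemma \ref{lem:basic}(2). The second isomorphism follows by reversing time, which replaces $H_t$ by $-H_{-t}$.
\end{proof}

From now on $H$ does not depend on the parameter $y$, although sheaves may. As with Peano's theorem for ordinary differential equations, continuity is enough for solutions to exist, and there is an extremal one. Compare \cite[Sec.~6]{GVZ26}.

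\begin{Proposition}\label{prop:adjoint}
For $\cF \in \Sh(Q \times Y)$ there is a solution $L_s\cF$ of $H$, with value $\cF$ at time $s$, such that restriction gives an isomorphism
\[ \Hom((L_s\cF)_Z, \cV_Z) \cong \Hom(\cF,\cV_s) \]
whenever $\cV$ solves $H$ and $Z$ is $\{t \geq s\}$, $\{t \leq s\}$ or the whole space. In particular, $L_s$ is a fully faithful left adjoint of $r_s: \Sol_Y(H) \to \Sh(Q \times Y)$. It takes the constant sheaf to the constant sheaf.
\end{Proposition}
\begin{proof}
Choose smooth Hamiltonians $G_l^\pm$ which are within $4^{-l}/2$ of $H \pm 4^{-l}$ on $S^*Q \times J$. Then $G_l^- < G_{l+1}^- < H < G_{l+1}^+ < G_l^+$. Let $\cU_l^\pm$ be a solution of $G_l^\pm$ with value $\cF$ at time $s$, for example $K^s(G_l^\pm) \circ \cF$. By Proposition \ref{prop:comparison}(2), the identity of $\cF$ extends to transition maps defining
\[ \cU^- = \colim_l\, (\cU_l^-)_{\geq s}, \qquad \cU^+ = \colim_l\, (\cU_l^+)_{\leq s}. \]
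Both restrict to $\cF$ at time $s$. Let $L_s\cF$ be their fiber product over $\cF$, regarded as a sheaf supported at $t = s$. Its truncations to $\{t \geq s\}$ and $\{t \leq s\}$ are $\cU^-$ and $\cU^+$.

We check that it is a solution, using Lemma \ref{lem:basic}(2) and (S1). Each $(\cU_l^+)_{\leq s}$ is a subsolution of $G_l^+$ and hence of $H$, so $\cU^+$ is a subsolution of $H$. For $l \geq l_0$ the sheaf $(\cU_l^-)_{>s}$ is a subsolution of $G_{l_0}^-$. So $\cU^-_{>s}$ is a subsolution of every $G_{l_0}^-$, and hence of $H$. The triangle $\cU^-_{>s} \to L_s\cF \to \cU^+$ shows that $L_s\cF$ is a subsolution. In the same way, the triangle $\cU^+_{<s} \to L_s\cF \to \cU^-$ shows that it is a supersolution.

For the two half-spaces, the claimed isomorphism is a limit of the isomorphisms of Proposition \ref{prop:comparison}(2). For the whole space it follows by writing $\cV$ as the fiber product of $\cV_{\geq s}$ and $\cV_{\leq s}$ over $\cV_s$. Finally, the constant sheaf solves every Hamiltonian, so for constant $\cF$ we may take all $\cU_l^\pm$ constant.
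\end{proof}

Nearby cycles are a second source of solutions. The first assertion below is a case of the estimate in \cite[Lem.~3.16]{NS20}.

\begin{Proposition}\label{prop:nearby}
Suppose $\cU \in \Sh(Q \times Y \times I \times J)$ solves a smoothing of $H$. Then $\psi\cU$ solves $H$. Moreover, for every $s$ the natural maps
\[ (\psi\cU)_s \to \psi(\cU_s), \qquad (\psi\cU)_{\geq s} \to \psi(\cU_{\geq s}), \qquad (\psi\cU)_{\leq s} \to \psi(\cU_{\leq s}) \]
are isomorphisms.
\end{Proposition}
\begin{proof}
Setting $H_\ep = H$ for $\ep \leq 0$ gives a Hamiltonian with parameters in $Y \times \widetilde{I}$. The sheaf $j_*\cU$ solves it by (S4). So $\psi\cU$ solves $H$ by Lemma \ref{lem:basic}(1).

On the singular support of a solution, $\xi = 0$ implies $\tau = 0$. The inclusion $i_s$ of the time slice is therefore noncharacteristic for both $\cU$ and $j_*\cU$. By (S2) and base change,
\[ i_s^*j_*\cU \cong i_s^!j_*\cU[1] \cong j_*i_s^!\cU[1] \cong j_*i_s^*\cU. \]
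The natural map $i_s^*j_*\cU \to j_*i_s^*\cU$ is the unit of the adjunction $(j^*,j_*)$. Its source lies in the image of $j_*$, so it is an isomorphism. This proves the claim for the first map.

The transformation $i_s^*\psi \to \psi i_s^*$ is now invertible on the outer terms of the triangle $\cU \to \cU_{\geq s} \oplus \cU_{\leq s} \to i_{s*}\cU_s$, hence also on the middle term. So the other two maps are invertible at $t = s$. They are clearly invertible at other times.
\end{proof}

We can now characterize the Hamiltonians whose limiting action is canonical. We call $H$ \emph{well-posed} if it satisfies the conditions of the next theorem.

\begin{Theorem}\label{thm:criterion}
Conditions (1), (2) and (3) of Theorem \ref{thm:introgeneral} are equivalent. When they hold, $\psi(K^s)$ is the unique object of $\Sol_Q(H)$ with value $\bk_\Delta$ at time $s$. The functors $\psi(K^s) \circ -$ and $\psi(K^s \circ -)$ are both inverse to $r_s$, and
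\[ \psi(K^s_t) \circ - \;\cong\; \psi(K^s_t \circ -) \;\cong\; r_t r_s^{-1}. \]
\end{Theorem}
\begin{proof}
Assume (2). By Lemma \ref{lem:basic}(1) we may restrict solutions to points of $Y$, so (2) holds in $\Sol_Y(H)$ for every $Y$. Thus $r_s$ is conservative on $\Sol_Y(H)$. It has a fully faithful left adjoint, so it is an equivalence. In particular (3) holds.

By Proposition \ref{prop:nearby} and Lemma \ref{lem:basic}(1), for any $H$ the sheaves $\psi(K^s \circ \cF)$ and $\psi(K^s) \circ \cF$ are solutions with value $\cF$ at time $s$, naturally in $\cF$. Likewise $\psi(K^s)$ is a solution with value $\bk_\Delta$. Hence (3) implies (1), and (2) implies the assertions about $\psi(K^s)$. The last display follows by restricting to time $t$, again using Proposition \ref{prop:nearby}.

It remains to show that (1) implies (2). Assume (1). We first claim that for every solution $\cU$ and all $s,t \in J$, the counit
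\begin{equation}\label{eq:split}
r_tL_sr_s\cU \to r_t\cU
\end{equation}
is a split monomorphism. Suppose $t \geq s$; the other case follows by reversing the roles of the two smoothings below. Put $\cF = \cU_s$. Choose smoothings $H_\ep^- < H < H_\ep^+$, and let $\cV^\pm$ be the result of applying their kernels $K^s$ to $\cF$. Write $\pi$ for the projection along $I$. Proposition \ref{prop:comparison}(2), with $Y = I$, gives maps
\[ (\pi^*\cU)_{\geq s} \to \cV^+_{\geq s}, \qquad \cV^-_{\geq s} \to (\pi^*L_s\cF)_{\geq s} \]
which are the identity at time $s$. Apply $\psi$, and use Proposition \ref{prop:nearby} and (1). Together with the counit we obtain maps
\[ (L_s\cF)_{\geq s} \to \cU_{\geq s} \to (\psi\cV^+)_{\geq s} \cong (\psi\cV^-)_{\geq s} \to (L_s\cF)_{\geq s}, \]
each invertible at time $s$. By Proposition \ref{prop:adjoint}, restriction identifies the endomorphism rings of $(L_s\cF)_{\geq s}$ and $\cF$. So the composite is invertible, which proves the claim.

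Now exchange $s$ and $t$ in (\ref{eq:split}) and take $\cU = L_s\cF$. We get a natural map
\[ r_sL_tr_tL_s\cF \to \cF \]
which is a split monomorphism for every $\cF$. Its cone $C(\cF)$ is a colimit-preserving functor of $\cF$, and $\cF \to C(\cF)$ is surjective on cohomology sheaves. Since $L_s$ and $L_t$ are fully faithful and preserve the constant sheaf, $C(\bk_Q) = 0$. For $Z \subseteq Q$ closed, the composite $\bk_Q \to \bk_Z \to C(\bk_Z)$ is surjective on cohomology sheaves and factors through $C(\bk_Q)$. Hence $C(\bk_Z) = 0$. The sheaves $\bk_Z$ generate $\Sh(Q)$ under shifts and colimits, so $C = 0$.

Finally, suppose a solution $\cU$ vanishes at time $t$. For any $s$, the claim gives $r_tL_s\cU_s = 0$. Therefore $\cU_s \cong r_sL_tr_tL_s\cU_s = 0$.
\end{proof}

To verify condition (2) we must compare a solution with itself, whereas Proposition~\ref{prop:comparison} needs a strict inequality. We create one by pushing the solution backward along the Reeb flow, by an amount which grows with time. Osgood's condition is what allows this amount to stay arbitrarily small.

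\begin{Lemma}\label{lem:push}
Let $\cU$ solve $G$, let $\cV$ solve $H$, and suppose $\cV$ vanishes for $t < s$, where $s \in J$. Suppose there are $r > 0$ and an Osgood modulus $\mu$ such that
\[ G_t(R_u z) \leq H_t(z) + \mu(u) \qquad (z \in S^*Q,\ t \in J,\ 0 < u < r). \]
Then every map $f: \cU \to \cV$ is zero on cohomology sheaves.
\end{Lemma}
\begin{proof}
Fix a point $(x,t_0)$ and a class $\alpha \in H^d(\cU_{(x,t_0)})$. Shrinking $J$ around $s$ and $t_0$, we may assume $b = \sup J$ is finite. Let $u \in \bR$ be the time variable of the Reeb flow, with dual variable $\nu$, and put
\[ \cW = K^0(h) \circ \cU \in \Sh(Q \times J \times \bR). \]
By (\ref{eq:gks}), each nonzero covector in $\msp(\cW)$ has $z \neq 0$ and satisfies
\begin{equation}\label{eq:W}
\nu = -h(z), \qquad \tau = -G_t(R_{-u}z).
\end{equation}
Regard $u$ as time and $t$ as a parameter, and let $\pi$ be the projection along $u$. Then $\cW$ solves $h > 0$ and $\pi^*\cU$ solves $0$. Proposition \ref{prop:comparison}(2) gives a map $c: \cW_{u \leq 0} \to (\pi^*\cU)_{u \leq 0}$ which is the identity at $u = 0$.

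After decreasing $r$, the class $\alpha$ extends to a section of $\mathcal{H}^d(\cW)$ over the segment $\{(x,t_0)\} \times (-r,0]$. Its image under $\pi^*f \circ c$ is a section of a constant sheaf on this segment, with value $f(\alpha)$ at $u = 0$. It is enough to show that this image vanishes at one point.

Choose a smooth function $\widetilde{\mu}$ on $(0,\infty)$ with $\mu < \widetilde{\mu} < 2\mu$. Since $\mu$ is Osgood, the equation
\[ \int_{\delta(t)}^{r} \frac{du}{\widetilde{\mu}(u)} = b - t \]
defines a smooth function $\delta: J \to (0,r)$, and $\delta' = \widetilde{\mu}(\delta) > \mu(\delta)$. The graph $u = -\delta(t)$ is noncharacteristic for $\cW$. Covectors restrict to it with $dt$-component $\tau - \delta'\nu$. By (\ref{eq:W}), the restriction of $\cW$ to the graph therefore solves the Hamiltonian
\[ G_t(R_{\delta(t)}z) - \delta'(t)h(z), \]
which is strictly less than $H_t(z)$. By Proposition \ref{prop:comparison}(1), every map from this restriction to $\cV$ is zero. So our section vanishes at $u = -\delta(t_0)$.
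\end{proof}

\begin{Theorem}\label{thm:osgood}
A Hamiltonian $H$ is well-posed in each of the following cases.
\begin{enumerate}
\item It is Osgood.
\item It is independent of time and Osgood on a neighborhood of $\{H = 0\} \subseteq S^*Q$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\cV$ be a solution with $\cV_s = 0$. Then $\cV \cong \cV_{<s} \oplus \cV_{>s}$, and both summands are solutions. The hypotheses are preserved by reversing time, so we may assume that $\cV$ vanishes for $t \leq s$. In case (1), Lemma \ref{lem:push} applied to the identity of $\cV$ gives $\cV = 0$.

In case (2) we first rescale time to gain a strict inequality away from the zeros of $H$. Translate $J$ so that $0 \in J$ and $s > 0$. Fix $(x,t_0)$ with $t_0 > s$ and a class $\alpha \in H^d(\cV_{(x,t_0)})$. Let $J'$ be a relatively compact open subinterval of $J$ containing $0$ and $t_0$. For small $\kappa > 0$ we have a submersion
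\[ \theta: Q \times J' \times (-2\kappa,2\kappa) \to Q \times J, \qquad \theta(x,t,v) = (x,e^vt). \]
Let $\cU \in \Sh(Q \times J')$ be the pushforward along $v$ of $(\theta^*\cV)_{|v| \leq \kappa}$. Restriction to $v = 0$ gives a map $f: \cU \to \cV|_{Q \times J'}$. The stalk of $\cU$ at $(x,t_0)$ is $\Gamma(\{x\} \times [e^{-\kappa}t_0, e^\kappa t_0], \cV)$. So we may choose $\kappa$ small enough that $\alpha$ is in the image of $f$.

On $\msp(\theta^*\cV)$ we have $t > 0$ and $\tau = -e^vH(z)$, and the $dv$-component is $t\tau$. By (S2) and (S3), such a covector contributes to $\msp(\cU)$ only if its $dv$-component is zero or is cancelled by an inward conormal of $[-\kappa,\kappa]$. This forces $v = -\kappa$ when $H(z) > 0$, and $v = \kappa$ when $H(z) < 0$. Hence $\cU$ solves
\[ G = \min(e^{-\kappa}H, e^\kappa H). \]
Let $U$ be an open neighborhood of $\{H = 0\}$ on which $H$ is Osgood. Since $G \leq H$, the inequality of Lemma \ref{lem:push} holds for $z \in U$. On the compact complement of $U$ we have $G < H$, so it holds there too for small $r$. The lemma gives $\alpha = 0$. Thus $\cV = 0$.
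\end{proof}

\begin{Remark}\label{rem:generic}
For bounded $J$, the Osgood Hamiltonians are residual in $C^0(S^*Q \times \overline{J})$. Fix $h$, and put $\mu_H(u) = u + \sup_{|v| \leq u} \|H \circ R_v - H\|_\infty$. By Fatou's lemma, $\int_0^1 du/\mu_H(u)$ is a lower semicontinuous function of $H$. It is infinite for smooth $H$, so it is infinite on a dense $G_\delta$. This parallels the theorem of Orlicz on generic uniqueness for ordinary differential equations.
\end{Remark}

\section{Main results}\label{sec:main}

We now take $Q = T^n$ and $J \supset [0,1]$, and fix $X_\Sigma$ and $D$ as in Section \ref{sec:ccc}. By Theorem~\ref{thm:criterion}, to compute the limiting action of a well-posed Hamiltonian on $\cF$ it is enough to exhibit one solution with initial value $\cF$. Our candidate is
\[ \cF_D := (p_!\cP_J(D)) * \cF \in \Sh(T^n \times J), \]
where convolution is taken in the $T^n$ variable. Its singular support is governed by the closed conic set
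\[ Z_D = \{(z,t,\tau) \,|\, z \in \Lambda_{tD},\ \tau = -H_D(z)\} \subset T^*(T^n \times J). \]

\begin{Proposition}\label{prop:toric}
For any $\cF \in \Sh(T^n)$, we have $\xi \in -|\Sigma|$ and $\tau = -H_D$ on $\msp(\cF_D)$. If $\cF \in \Sh_{\Lambda_\Sigma}(T^n)$, then $\msp(\cF_D) \subseteq Z_D$.
\end{Proposition}
\begin{proof}
The singular support of $\bk_{\Int(\sigma^\vee)}$ is the union of the sets $(\gamma^\perp \cap \sigma^\vee) \times (-\gamma)$ over the faces $\gamma$ of $\sigma$. The change of variables $x \mapsto x - tm_\sigma$ then gives
\begin{equation}\label{eq:shard}
\msp(\bk_{U_\sigma}) = \bigcup_{\gamma} \{(x,\xi,t,-\langle m_\sigma,\xi\rangle) \,|\, x - tm_\sigma \in \gamma^\perp \cap \sigma^\vee,\ \xi \in -\gamma\}.
\end{equation}
Since $m_\sigma - m_\gamma \in \gamma^\perp \subseteq M_\gamma$, this set projects into $Z_D$. Locally $p_!$ is a direct sum over sheets. So (S1) and (\ref{eq:cech}) give $\msp(p_!\cP_J(D)) \subseteq Z_D$.

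By (S2) and (S3), each point of $\msp(\cF_D)$ has the form $(x + x',\xi,t,\tau)$ with $(x,\xi,t,\tau) \in Z_D$ and $(x',\xi) \in \msp(\cF)$. This proves the first claim. For the second, let $\gamma$ be the cone whose relative interior contains $-\xi$. The fiber of $\Lambda_{tD}$ over $\xi$ is $p(tm_\gamma + M_\gamma)$. It is stable under translation by $p(M_\gamma)$, which is the fiber of $\Lambda_\Sigma$ over $\xi$.
\end{proof}

Osgood Hamiltonians are well-posed, so the next result contains Theorem \ref{thm:intro}.

\begin{Theorem}\label{thm:main}
Let $H$ be a well-posed Hamiltonian on $T^*T^n$, and let $K$ be the GKS kernel of any smoothing of $H$. For $\bk = \bC$ the following are equivalent.
\begin{enumerate}
\item $H_t = H_D$ on $\Lambda_{tD}$ for all $t \in J$.
\item $\psi(K) \circ \cF \cong \cF_D$ for all $\cF \in \Sh_{\Lambda_\Sigma}(T^n)$.
\end{enumerate}
In this case there are isomorphisms
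\[ \psi(K_1) \circ \cF \cong \psi(K_1 \circ \cF) \cong (p_!\cP(D)) * \cF \cong A(\cO(D) \otimes B(\cF)), \]
natural in $\cF \in \Sh_{\Lambda_\Sigma}(T^n)$. If $\Sigma$ is complete and $H = H_D$, the first two hold for all $\bk$ and all $\cF \in \Sh(T^n)$.
\end{Theorem}
\begin{proof}
Assume (1), which says that $Z_D \subseteq \{\tau + H = 0\}$. For $\cF \in \Sh_{\Lambda_\Sigma}(T^n)$, the sheaf $\cF_D$ solves $H$ by Proposition \ref{prop:toric}. Its value at time $0$ is $(p_!\cP(0)) * \cF \cong \cF$. Theorem \ref{thm:criterion} now gives natural isomorphisms
\[ \psi(K) \circ \cF \cong \psi(K \circ \cF) \cong r_0^{-1}\cF \cong \cF_D, \]
so (2) holds. Restricting to time $1$ by Proposition \ref{prop:nearby} and applying (\ref{eq:ccc}) gives the displayed isomorphisms.

If $\Sigma$ is complete, then $\cF_D$ solves $H_D$ for every $\cF$ and $\bk$, by the first part of Proposition~\ref{prop:toric}. Its initial value is $\cF$ because $\cP(0) \cong \bk_{\{0\}}$. The same argument then proves the last assertion.

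Now assume (2). Fix $\sigma \in \Sigma$ and $m \in M_\sigma$, and let $\cV$ be the translate of $p_!\bk_{U_\sigma}$ by $p(m)$. By (\ref{eq:shard}) we have $\msp(\cV) \subseteq Z_D$, and $\cF := \cV_0$ lies in $\Sh_{\Lambda_\Sigma}(T^n)$. Extend $H_D$ to a continuous homogeneous function of $\xi \in N_\bR$. This extension is Osgood, hence well-posed. Both $\cV$ and $\cF_D$ solve it with initial value $\cF$, so
\[ \cV \cong \cF_D \cong \psi(K) \circ \cF. \]
In particular $\cV$ solves $H$. Locally a translate of $\bk_{U_\sigma}$ is a summand of $\cV$. So by (\ref{eq:shard}), $\msp(\cV)$ contains $(p(m + tm_\sigma),\xi,t,-\langle m_\sigma,\xi\rangle)$ for all $\xi \in -\sigma$ and $t \in J$. Hence $H_t = H_D$ at $(p(m + tm_\sigma),\xi)$. As $\sigma$, $m$ and $\xi$ vary, these points exhaust $\Lambda_{tD}$.
\end{proof}

Finally we show that Osgood's condition cannot be replaced by a weaker modulus of continuity. This is so even for $D = 0$, and even if the modulus is imposed in all directions. The example lifts the classical failure of uniqueness for $\dot{x} = \mu(|x|)$.

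\begin{Proposition}\label{prop:sharp}
Let $X_\Sigma$ be a complete toric variety of positive dimension, and let $\mu$ be a concave modulus with $\int_0^1 du/\mu(u) < \infty$. There is a time-independent Hamiltonian $H$ on $T^*T^n$ with the following properties.
\begin{enumerate}
\item It vanishes on $\Lambda_\Sigma$, and a multiple of $\mu$ is a modulus of continuity for it on $S^*T^n$.
\item For some smoothing, both $\psi(K_1) \circ \bk_{\{0\}}$ and $\psi(K_1 \circ \bk_{\{0\}})$ are the skyscraper at a nonzero point of $T^n$.
\end{enumerate}
In particular, the conclusion of Theorem \ref{thm:intro} fails for $D = 0$, and $H$ is not well-posed.
\end{Proposition}
\begin{proof}
Give $T^n$ a flat metric. Let $W$ be the union of the subtori $p(\rho^\perp)$ over the rays $\rho$ of $\Sigma$, and choose $e \in M_\bR$ outside every $\rho^\perp$. For a constant $c > 0$, put
\[ f_0(x) = c\,\mu(\dist(x,W)), \qquad H(x,\xi) = f_0(x)\langle e,\xi\rangle. \]
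The nonzero covectors of $\Lambda_\Sigma$ lie over $W$, so $H$ vanishes on $\Lambda_\Sigma$. A concave modulus is subadditive, and on bounded intervals it dominates a positive multiple of $u$. This gives (1).

Choose a smooth family of functions $f_\ep > f_0$ on $T^n$ converging uniformly to $f_0$, and let $H_\ep = f_\ep(x)\langle e,\xi\rangle$. Its flow is the cotangent lift of the flow of the vector field $f_\ep e$. So $K_1$ is the constant sheaf on the graph of the family of maps $x \mapsto x + p(a(x,\ep)e)$, where $a = a(x,\ep)$ is determined by
\[ \int_0^{a} \frac{du}{f_\ep(x + p(ue))} = 1. \]
The integrand is at most $\sum_\rho 1/(c\,\mu(\dist(x + p(ue), p(\rho^\perp))))$. Since $e$ is transverse to $\rho^\perp$, each summand is a translate of a fixed periodic, locally integrable function of $u$. The integrands are thus uniformly integrable on bounded intervals, and the integral is continuous in $(x,a,\ep)$ up to $\ep = 0$. It is strictly increasing and unbounded in $a$, so $a(x,\ep)$ also extends continuously to $\ep = 0$.

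It follows that $\psi(K_1)$ is the constant sheaf on the graph of $x \mapsto x + p(a(x,0)e)$, and that both sheaves in (2) are the skyscraper at $p(a(0,0)e)$. For small $c$ the number $a(0,0)$ is small and positive, so this point is nonzero.

Since $\Sigma$ is complete, $\bk_{\{0\}}$ lies in $\Sh_{\Lambda_\Sigma}(T^n)$, so the conclusion of Theorem \ref{thm:intro} fails. Moreover, $\bk_{\{0\} \times J}$ and $\psi(K \circ \bk_{\{0\}})$ are nonisomorphic solutions of $H$ with the same initial value.
\end{proof}

\begin{Remark}
The freedom to change $H$ away from the skeleton does not make the limit unnecessary. If $\Sigma$ is complete, then $\Lambda_\Sigma$ contains the cotangent fiber at the origin, so condition (1) of Theorem \ref{thm:main} forces $H = H_D$ on that fiber at $t = 0$. For $n \geq 2$ this function is smooth away from $\xi = 0$ only when $\varphi_D$ is linear.
\end{Remark}

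\begin{Remark}
Osgood's condition is sharp among moduli of continuity, but Theorem \ref{thm:osgood}(2) shows that it is not necessary for an individual Hamiltonian. The necessary and sufficient conditions of Theorem \ref{thm:criterion} refer to sheaves. We do not know an equivalent condition stated directly in terms of the function $H$.
\end{Remark}

\end{document}
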